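\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[A short proof of the Calabi-Yau type theorem]{A short proof of the Calabi-Yau type theorem for nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Zhu's theorem that a complete open manifold of dimension at most four has at least linear volume growth if it is aspherical at infinity and has nonnegative scalar curvature outside a compact set. The key tool is a single $\mu$-bubble, whose functional is a sum of three nonnegative terms. The proof needs no obstacle problem, no mean-concave exhaustion and no splitting theorem.
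\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a connected complete Riemannian manifold without boundary. It has {\it sublinear volume growth} if, for some point $p\in M$,
$$\liminf_{r\to+\infty}\frac{\vol_g(B_r(p))}{r}=0.$$
Calabi \cite{Calabi75} and Yau \cite{Yau76} showed that this never happens on an open manifold with nonnegative Ricci curvature. For scalar curvature the statement is false when $n\geq 3$, even on $\mathbb R^n$ \cite[Appendix A]{Zhu24}, but Zhu found a topological hypothesis which restores it.

The manifold $M$ is {\it aspherical at infinity} if, for every $i\geq 2$, every compact set $K$ lies in a compact set $\tilde K$ such that $\pi_i(M\setminus\tilde K)\to\pi_i(M\setminus K)$ vanishes at all base points. Equivalently, each map $\mathbb S^i\to M\setminus \tilde K$ extends to a map from the $(i+1)$-disk into $M\setminus K$. Our goal is a simpler proof of the following result.

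\begin{theorem}[Zhu \cite{Zhu24}]\label{Thm: main}
Suppose that $2\leq n\leq 4$, that $M^n$ is aspherical at infinity, and that the complete metric $g$ has nonnegative scalar curvature outside a compact set. Then $(M,g)$ has sublinear volume growth if and only if $M$ is closed.
\end{theorem}

The proof in \cite{Zhu24} has two stages. First, a $\mu$-bubble problem with an obstacle produces a large bounded region with mean-concave boundary; this was found independently by Lott \cite{Lott24}. Second, the exterior of that region is shown to split isometrically. This takes another family of $\mu$-bubbles, curvature estimates to pass to a limit, Ricci-flatness of the limit, the classical Calabi-Yau theorem, and a foliation argument.

Bi and Zhu \cite{BZ26} have since constructed mean-concave exhaustions in all dimensions. They deduce linear volume growth for $n\leq 7$ when no hypersurface separating a fixed compact set from infinity admits positive scalar curvature, and they treat aspherical ends for $n\leq 5$. Their argument again has two stages, an obstacle problem followed by a further $\mu$-bubble construction. Liu \cite{Liu26} combines their exhaustion with Dirac operators to obtain a version for spin manifolds under an $\widehat A$-genus hypothesis.

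We replace both stages by the following proposition. Here $P(E)$ denotes the perimeter of a Caccioppoli set $E$, and $R_\Sigma$ is the intrinsic scalar curvature of a hypersurface $\Sigma$.

\begin{proposition}\label{Prop: bubble}
Let $(M^n,g)$, $2\leq n\leq 7$, be complete and non-compact, and let $D$ be a closed geodesic ball outside which $R(g)\geq 0$. There is a constant $a>0$ with the following property. If some bounded Caccioppoli set $\Omega_0\supset D$ has $P(\Omega_0)<a$, then there is a bounded open set $\Omega\supset D$ whose boundary $\Sigma$ is smooth and satisfies
\begin{equation}\label{Eq: positive}
\int_\Sigma 2|\nabla\phi|^2+R_\Sigma\,\phi^2>0\quad\mbox{for all non-zero }\phi\in C^\infty(\Sigma).
\end{equation}
\end{proposition}

The set $\Omega$ is a minimizer of
$$P(E)+\int_E f+\int_{D\setminus E}\eta,$$
where $\eta\geq 0$ is a bump function supported in $D$, and $f>0$ is comparable to the reciprocal of the distance to a very large sphere. All three terms are nonnegative, so comparison with $\Omega_0$ makes each of them small. Smallness of the first keeps $\Sigma$ away from $D$, and smallness of the third puts $D$ inside $\Omega$. The second term supplies the strict inequality in \eqref{Eq: positive}, so there is no equality case to analyze.

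The ingredients are known, and the simplification lies in this choice of functional. The $\mu$-bubble method is due to Gromov \cite{Gromov23}, who used it to exhaust manifolds of uniformly positive scalar curvature by domains whose boundaries admit positive scalar curvature. The conformal change on a stable hypersurface is due to Schoen and Yau \cite{SY79}. Potentials which are small on a given compact set and blow up far away were used in \cite{Zhu23}. The idea of keeping a bubble of small area off a compact set by the monotonicity formula is taken from \cite{Zhu24,BZ26}. A related one-bubble argument, which uses an area bound and the Gauss-Bonnet formula to exclude ends of genus at least two in dimension three, is due to Lott \cite{Lott26}. Our topological step is a variant of \cite[Appendix B]{Zhu24}.

Apart from textbook material, we quote only the interior regularity of $\mu$-bubbles and, for $n=4$, the prime decomposition and the Gromov-Lawson obstruction for closed $3$-manifolds. These are stated in the appendices, where the auxiliary lemmas are proved. No result of \cite{Zhu24} or \cite{BZ26} is used.

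The restriction $n\leq 4$ enters only through topology. A closed connected oriented manifold $\Sigma^m$ is {\it rationally inessential} if its classifying map sends $[\Sigma]$ to zero in $H_m(K(\pi_1\Sigma,1);\mathbb Q)$. The same proof gives

\begin{theorem}\label{Thm: higher}
Let $5\leq n\leq 7$. Assume that all closed connected oriented $(n-1)$-manifolds admitting positive scalar curvature are rationally inessential. Then Theorem \ref{Thm: main} also holds in dimension $n$.
\end{theorem}

The assumption is Gromov's $\mathbb Q$-homology vanishing conjecture, of which a proof in all dimensions is announced in the preprint \cite{OpenAI26}. Theorem \ref{Thm: main} does not depend on that preprint.

\section{The proof}

All integrals are taken with respect to the Riemannian measures. For a boundary $\Sigma$ with outer unit normal $\nu$, we write $A$ for the second fundamental form and $H=\ddiv_\Sigma\nu$ for the mean curvature.

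\begin{proof}[Proof of Proposition \ref{Prop: bubble}]
We first fix the constant. Let $U$ be the open $1$-neighborhood of $D$. By the monotonicity formula (Lemma \ref{Lem: area}), there is an $a_0>0$ such that every closed embedded hypersurface which meets $D$ and has $|H|\leq 1$ in $U$ has area at least $a_0$. Choose a smooth function $\eta:M\to[0,1]$, supported in $D$ and not identically zero, and put
$$a=\min\left\{a_0,\int_D\eta\right\}.$$
Let $\Omega_0\supset D$ be a bounded Caccioppoli set with $P(\Omega_0)<a$.

Next we set up the $\mu$-bubble problem. Smoothing a distance function gives a smooth proper function $\rho:M\to[0,+\infty)$ with $|\nabla\rho|<2$. For a regular value $L$ of $\rho$, define
$$W=\{\rho<L\},\qquad f=\frac{4}{L-\rho}\quad\mbox{on }W.$$
Then
\begin{equation}\label{Eq: f}
f^2-2|\nabla f|=\frac{16-8|\nabla\rho|}{(L-\rho)^2}>0.
\end{equation}
As $L\to+\infty$, the function $f$ tends to zero uniformly on bounded sets. So we can fix $L$ such that $U\cup\Omega_0\Subset W$, $f\leq 1$ on $U$, and $P(\Omega_0)+\int_{\Omega_0}f<a$. For Caccioppoli sets $E\Subset W$ consider
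$$\mathcal A(E)=P(E)+\int_E f+\int_{D\setminus E}\eta.$$
Up to an additive constant, this is $P(E)+\int_E h$ with $h=f-\eta$. Since $h\to+\infty$ at $\partial W$, there is an open minimizer $\Omega\Subset W$ with smooth, possibly empty, boundary $\Sigma$ (Lemma \ref{Lem: existence}). It satisfies
\begin{equation}\label{Eq: small}
\mathcal A(\Omega)\leq\mathcal A(\Omega_0)<a.
\end{equation}

We claim that $D\subset\Omega$. The first variation formula gives $H=-h=\eta-f$ on $\Sigma$, so $|H|\leq 1$ on $\Sigma\cap U$. By \eqref{Eq: small} the area of $\Sigma$ is less than $a_0$, and therefore $\Sigma\cap D=\emptyset$. As $D$ is connected, it is either contained in $\Omega$ or disjoint from $\Omega$. The latter would give $\mathcal A(\Omega)\geq\int_D\eta\geq a$, contrary to \eqref{Eq: small}. This proves the claim.

Finally, the second variation formula gives
$$\int_\Sigma|\nabla\phi|^2-\big(\Ric(\nu,\nu)+|A|^2-\partial_\nu h\big)\phi^2\geq 0$$
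for all $\phi\in C^\infty(\Sigma)$, and the Gauss equation reads
$$2\big(\Ric(\nu,\nu)+|A|^2\big)=R(g)-R_\Sigma+|A|^2+H^2.$$
Since $\Sigma$ misses $D$, we have $R(g)\geq 0$ and $h=f$ near $\Sigma$, and $H^2=f^2$ on $\Sigma$. Hence
$$\int_\Sigma 2|\nabla\phi|^2+R_\Sigma\,\phi^2\geq\int_\Sigma\big(f^2-2|\nabla f|\big)\phi^2,$$
and \eqref{Eq: positive} follows from \eqref{Eq: f}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm: main} and \ref{Thm: higher}]
A closed manifold has finite volume, hence sublinear volume growth. So let $M$ be non-compact and fix any $p\in M$. We show that $\vol_g(B_r(p))$ grows at least linearly.

We may assume that $M$ is oriented. Indeed, the orientation double cover of a non-orientable $M$ is complete and has nonnegative scalar curvature outside a compact set. It is aspherical at infinity because null-homotopies lift, and each of its balls has at most twice the volume of the corresponding ball in $M$.

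For $n\geq 3$ let $K\ni p$ be the compact set given by Lemma \ref{Lem: vanishing}, and for $n=2$ let $K=\{p\}$. Choose $r_0>0$ so that $D=\overline{B_{r_0}(p)}$ contains $K$ and $R(g)\geq 0$ outside $D$. Let $a$ be the constant of Proposition \ref{Prop: bubble}. We claim that
\begin{equation}\label{Eq: perimeter}
P(\Omega_0)\geq a\quad\mbox{for every bounded Caccioppoli set }\Omega_0\supset D.
\end{equation}
Granting this, the co-area formula finishes the proof: for $r>r_0$,
$$\vol_g(B_r(p))\geq\int_{r_0}^rP(B_t(p))\,\mathrm dt\geq a(r-r_0).$$

Suppose that \eqref{Eq: perimeter} fails, and take $\Omega$ and $\Sigma=\partial\Omega$ from Proposition \ref{Prop: bubble}. Since $M$ is connected and non-compact, $\Sigma$ is non-empty. If $n=2$, then $R_\Sigma=0$, and \eqref{Eq: positive} with $\phi\equiv 1$ is already a contradiction.

If $n\geq 3$, then every component $\Sigma'$ of $\Sigma$ admits positive scalar curvature. For $n=3$, take $\phi$ to be the characteristic function of $\Sigma'$; the Gauss-Bonnet formula shows that the oriented surface $\Sigma'$ is a sphere. For $n\geq 4$, we have $\frac{4(n-2)}{n-3}>2$, so by \eqref{Eq: positive} the conformal Laplacian $-\frac{4(n-2)}{n-3}\Delta+R_\Sigma$ of $\Sigma'$ has positive first eigenvalue. If $u>0$ is a first eigenfunction, then $u^{4/(n-3)}g|_{\Sigma'}$ has positive scalar curvature.

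Thus every component of $\Sigma$ is rationally inessential, by Lemma \ref{Lem: inessential} if $n\leq 4$ and by assumption if $5\leq n\leq 7$. As $\Sigma\subset M\setminus K$, Lemma \ref{Lem: vanishing} gives $[\Sigma]=0$ in $H_{n-1}(M\setminus\{p\};\mathbb Q)$. On the other hand, in the exact sequence
$$0=H_n(M;\mathbb Q)\to H_n(M,M\setminus\{p\};\mathbb Q)\xrightarrow{\ \partial\ }H_{n-1}(M\setminus\{p\};\mathbb Q),$$
the compact region $\overline\Omega$ represents a generator of the middle group $\mathbb Q$, because $p\in\Omega$. Its image $[\Sigma]$ is therefore non-zero. This contradiction proves \eqref{Eq: perimeter}.
\end{proof}

\appendix

\section{Standard facts on $\mu$-bubbles}

Both lemmas in this appendix are well known, and we include proofs for completeness. The first is the one-sided form of the existence result in \cite{Gromov23,Zhu21,CL24}.

We use the following regularity theorem (see \cite{Tam84} and \cite[Theorem 2.2]{ZZ20}). {\it If $n\leq 7$, $h$ is smooth, and a Caccioppoli set locally minimizes $P(E)+\int_E h$ in an open subset of a Riemannian $n$-manifold, then there it agrees up to a null set with an open set with smooth embedded boundary.}

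\begin{lemma}\label{Lem: existence}
Let $n\leq 7$, let $L$ be a regular value of a smooth proper function $\rho:M^n\to[0,+\infty)$, and let $W=\{\rho<L\}$. If $h\in C^\infty(W)$ tends to $+\infty$ at $\partial W$, then $P(E)+\int_E h$ attains its minimum among Caccioppoli sets $E\Subset W$ at an open set with smooth boundary.
\end{lemma}

\begin{proof}
The unit field $X=\nabla\rho/|\nabla\rho|$ is smooth near $\{\rho=L\}$. So we can choose $s_0<s_1<L$ such that $X$ is defined and $|\ddiv X|\leq h$ on $\{s_0\leq\rho<L\}$. Given $E\Subset W$, put $E_s=E\cap\{\rho<s\}$. For almost every $s\in(s_0,s_1)$, the divergence theorem for $X$ on $E\setminus E_s$ yields
$$\mathcal H^{n-1}(E\cap\{\rho=s\})\leq P(E;\{\rho>s\})+\int_{E\setminus E_s}h,$$
while $P(E_s)=P(E;\{\rho<s\})+\mathcal H^{n-1}(E\cap\{\rho=s\})$. Hence replacing $E$ by $E_s$ does not increase the functional, and there is a minimizing sequence inside the compact set $\{\rho\leq s_1\}$. Since $h$ is bounded there, the perimeters of this sequence are bounded. Compactness in $BV$ and lower semicontinuity give a minimizer. It is compactly contained in $W$ and minimizes under all compactly supported changes in $W$, so the regularity theorem applies.
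\end{proof}

\begin{lemma}\label{Lem: area}
Let $U$ be an open neighborhood of a compact set $D\subset M$. There is an $a_0>0$ such that every closed embedded hypersurface $\Sigma$ which meets $D$ and has $|H|\leq 1$ on $\Sigma\cap U$ has area at least $a_0$.
\end{lemma}

\begin{proof}
By compactness there are $\delta,C_0>0$ such that, for every $x\in D$, the ball $B_\delta(x)$ is a normal ball contained in $U$, on which $d=\dist(x,\cdot)$ satisfies $\nabla^2(d^2/2)\geq(1-C_0d)g$. Take $x\in\Sigma\cap D$. On $\Sigma\cap B_\delta(x)$ we have
$$\Delta_\Sigma(d^2/2)\geq n-1-Cd,\qquad C=(n-1)C_0+1.$$
Let $m(t)$ be the area of $\Sigma\cap B_t(x)$. The divergence theorem and the co-area formula give $(n-1-Ct)\,m(t)\leq t\,m'(t)$ for almost every $t<\delta$. As $m$ is nondecreasing, it follows that $e^{Ct}t^{1-n}m(t)$ is nondecreasing. Its limit at $t=0$ is the volume $\omega_{n-1}$ of the Euclidean unit $(n-1)$-ball, so $a_0=\omega_{n-1}e^{-C\delta}\delta^{n-1}$ works.
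\end{proof}

\section{$\mathbb Q$-homology vanishing}

\begin{lemma}\label{Lem: inessential}
A closed connected oriented manifold $\Sigma$ of dimension two or three which admits positive scalar curvature is rationally inessential.
\end{lemma}

\begin{proof}
In dimension two, $\Sigma$ is a sphere. In dimension three, the prime decomposition \cite{Milnor62} writes $\Sigma$ as a connected sum of copies of $\mathbb S^2\times\mathbb S^1$, manifolds with finite fundamental group, and aspherical manifolds. By Gromov and Lawson \cite[Theorem 8.1]{GL83}, a closed oriented $3$-manifold with an aspherical summand admits no metric of positive scalar curvature. So $\pi_1\Sigma$ is a free product of groups $G_j$, each finite or infinite cyclic. Then $K(\pi_1\Sigma,1)$ is the wedge of the spaces $K(G_j,1)$, and its third rational homology group vanishes.
\end{proof}

\begin{lemma}\label{Lem: vanishing}
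Let $M^n$, $n\geq 3$, be aspherical at infinity, and let $p\in M$. There is a compact set $K\ni p$ such that every closed connected oriented hypersurface $\Sigma\subset M\setminus K$ which is rationally inessential has $[\Sigma]=0$ in $H_{n-1}(M\setminus\{p\};\mathbb Q)$.
\end{lemma}

\begin{proof}
Choose compact sets $\{p\}=K_n\subset K_{n-1}\subset\cdots\subset K_2=K$ such that, for $2\leq i\leq n-1$, each map $\mathbb S^i\to M\setminus K_i$ extends to a disk in $M\setminus K_{i+1}$.

Put $Y_2=\Sigma$, and for $i\geq 2$ form $Y_{i+1}$ by attaching $(i+1)$-cells to $Y_i$ along generators of $\pi_i(Y_i)$. The union $Y$ of these complexes is a $K(\pi_1\Sigma,1)$, and the inclusion $\Sigma\subset Y$ is the classifying map. So $[\Sigma]$ vanishes in $H_{n-1}(Y;\mathbb Q)$. The cells of $Y$ outside $Y_n$ have dimension at least $n+1$, so $[\Sigma]$ already vanishes in $H_{n-1}(Y_n;\mathbb Q)$.

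By the choice of the sets $K_i$, a map $Y_i\to M\setminus K_i$ with $2\leq i\leq n-1$ extends cell by cell to a map $Y_{i+1}\to M\setminus K_{i+1}$. Hence the inclusion $\Sigma\subset M\setminus\{p\}$ factors through $Y_n$, and the lemma follows.
\end{proof}

\end{document}
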